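\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Su}{\mathcal S}
\newcommand{\Gr}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\title[Subcritical solitary waves with stagnation]{Nonexistence and existence of subcritical solitary waves with stagnation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozlov, Lokharu and Wheeler proved that two-dimensional solitary gravity waves are never subcritical, provided that the flow relative to the wave is unidirectional. We extend their theorem to waves with stagnation points, closed streamlines, overhanging profiles and corners. It is enough that either the Bernoulli head stays above the asymptotic level of the surface, or the derivative of the vorticity function satisfies an explicit upper bound. In particular, every solitary wave with constant vorticity is supercritical and has no critical layer at infinity. Some such hypothesis is necessary: we construct subcritical solitary waves on a uniform stream which carry two small eddies.
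\end{abstract}
\maketitle

\section{Introduction}

A solitary wave moving at speed $c$ into still water of depth $d$ is expected to outrun all linear waves. In terms of the Froude number $F=c/\sqrt{gd}$, it should be \emph{supercritical}:
\begin{equation}\label{eqn:super}
F>1.
\end{equation}
A slower disturbance resonates with a periodic wave and ought to shed an oscillatory tail. The difficulty is that the amplitude of this tail might happen to vanish. Kozlov, Lokharu and Wheeler \cite{KLW} excluded this possibility for every distribution of vorticity, assuming that the flow is \emph{unidirectional}, meaning that the horizontal velocity relative to the wave is bounded away from zero. Many rotational waves violate this assumption. Here we prove \eqref{eqn:super} for two large classes of such waves, and we show that it is false in general.

\subsection{Historical discussion}
For irrotational waves of elevation, \eqref{eqn:super} goes back to Starr, Amick and Toland, and McLeod \cite{Starr,AT,McLeod}. Wheeler \cite{Wheeler} treated unidirectional waves of elevation with vorticity. The sign condition on the profile was removed in \cite{KLW}, where decay is needed in one direction only. Lokharu \cite{Lok2} then obtained a second proof from a sharp form of the Benjamin--Lighthill conjecture, in which decay is replaced by a condition on the flow force. Both \cite{KLW} and \cite{Lok2} use the stream function as a vertical coordinate, and so depend on unidirectionality from the outset. For irrotational flow there are also nonexistence theorems in deep water \cite{IT} and in three dimensions \cite{LN}.

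Meanwhile the existence theory has moved beyond unidirectional flow. With constant vorticity there are solitary waves with interior stagnation points \cite{KKL} and with overhanging profiles \cite{DPMW}. The global branches in \cite{HW,CWZ} allow both features, and supercritical gravity waves carrying a point vortex are constructed in \cite{CVWW}. In this setting the closest result to ours that we know of is due to Haziot and Wheeler \cite[Theorem~1.2]{HW}: solitary waves \emph{of elevation} with constant vorticity are supercritical.

\subsection{Statement of the main results}
We work in the frame of the wave, so that $(u,v)$ is the relative velocity. The density is $1$ and the pressure $P$ is measured from its atmospheric value. The fluid occupies the region $D$ between the bed $y=0$ and a free surface $\Su$, which need not be a graph. The equations are
\begin{equation}\label{eqn:euler}
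\begin{gathered}
uu_x+vu_y=-P_x,\qquad uv_x+vv_y=-P_y-g,\qquad u_x+v_y=0\quad\text{in }D,\\
(u,v)\text{ is tangent to }\partial D,\qquad P=0\text{ on }\Su,
\end{gathered}
\end{equation}
where $g>0$. Following \cite{KLW}, we call a solution \emph{half-solitary} if for large $x$ the surface is a graph $y=d+\eta(x)$ and
\begin{equation}\label{eqn:asym}
\eta\to0,\quad u\to U(y),\quad v\to0,\quad P\to g(d-y)\qquad\text{as }x\to+\infty.
\end{equation}
It is \emph{solitary} if the same holds as $x\to-\infty$, and \emph{trivial} if it coincides with the limiting shear flow. The Froude number is defined by
\begin{equation}\label{eqn:F}
\frac1{F^2}=g\int_0^d\frac{dy}{U(y)^2},
\end{equation}
with $F=0$ if the integral diverges. This happens exactly when $U$ has a zero, that is, when there is a critical layer at infinity.

Let $\psi$ be the stream function, with $(u,v)=(\psi_y,-\psi_x)$, and write
\[
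\omega=v_x-u_y,\qquad B=P+gy+\tfrac12(u^2+v^2),\qquad h=\sup_{\Su}y
\]
for the vorticity, the Bernoulli head and the greatest height of the surface. We replace unidirectionality by either one of the following hypotheses.
\begin{itemize}
\item[(H1)] $\inf_D B>gd$.
\item[(H2)] $\omega=\gamma(\psi)$ in $D$, where $\gamma\in C^1(\R)$ and $\gamma'<\pi^2/h^2$.
\end{itemize}
Every unidirectional wave satisfies (H1). In general, (H1) does not even require $\omega$ to be a single-valued function of $\psi$. Hypothesis (H2) allows counter-currents at infinity, and holds for all waves if $\gamma$ is nonincreasing.

\begin{theorem}\label{t:informal}
Every nontrivial half-solitary wave satisfying \textup{(H1)} or \textup{(H2)} has $F>1$.
\end{theorem}

This contains the main theorem of \cite{KLW}. It also removes the elevation hypothesis from the theorem of Haziot and Wheeler.

\begin{corollary}\label{c:informal}
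Every nontrivial half-solitary wave with constant vorticity is supercritical, and has no critical layer at infinity.
\end{corollary}

One might guess that (H1) and (H2) are artifacts of the proof. They cannot both be dropped, even if the flow is irrotational outside a compact set.

\begin{theorem}\label{t:informal2}
There exist nontrivial classical solitary waves with constant $U$, compactly supported vorticity and $0<F<1$.
\end{theorem}

To our knowledge these are the first rigorously constructed solitary waves with $0<F<1$ for a homogeneous fluid without surface tension. Precise statements are given in Section~\ref{s:precise}. We do not know whether the constants in (H1) and (H2) are optimal.

\subsection{Strategy of the proof}
We use a version of the flow force flux function introduced in \cite{KLW}. The idea of varying the shear flow to which this function refers is due to Lokharu \cite{Lok1,Lok2}. Our starting point is that, in the physical variables, the gradient of the flux function is a perfect square:
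\begin{equation}\label{eqn:square}
\Phi_y+i\Phi_x=(u-V-iv)^2.
\end{equation}
Here $V$ is a reference speed. This formula makes sense whatever the streamlines look like, and it leads to a minimum principle for $\Phi$. If $F\le1$, we show that $\Phi\ge0$. For a nontrivial wave, Hopf's lemma then forbids $u=V$ on the bed.

Under (H1) we take $V^2=2(B-gd)+\sigma$. For unidirectional flows this gives the functions used in \cite{Lok1,Lok2}. A suitable small $\sigma$ makes $u=V$ somewhere on the bed. Under (H2) we take $V$ from the family of all shear flows issuing from the bed, which is a central field of extremals in the classical sense of the calculus of variations. Then $u=V$ on the entire bed. Neither argument needs the center manifold theory or the asymptotic expansions used in \cite{KLW}.

For Theorem~\ref{t:informal2} we place two small halves of a Chaplygin--Lamb dipole \cite{MvH} on the bed, about half a wavelength apart, so that their tails cancel. Cancellation of this kind is familiar for fixed obstacles \cite{McIver,HHFB}. Eddies, unlike obstacles, must also be free of force. We achieve this by tuning $F$ until their mutual repulsion balances the wave drag.

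Section~\ref{s:prelim} contains the precise statements and a lemma on shear flows. Nonexistence is proved in Section~\ref{s:proof} and existence in Section~\ref{s:exist}.

\section{Statement of the problem}\label{s:prelim}

\subsection{Regularity}\label{s:reg}
The following assumptions are part of the definition of a half-solitary wave. The surface $\Su$ is a simple curve, with $x\to\pm\infty$ at its two ends and
\[
0<h_0:=\inf_{\Su}y\le h<\infty .
\]
It is $C^1$ outside a locally finite, possibly empty, set $\mathcal C$ of corners, and $D$ is a locally Lipschitz domain. We assume
\[
u,v,P\in C(\overline D)\cap C^1(\overline D\setminus\mathcal C),\qquad
u=v=0\text{ on }\mathcal C,\qquad u,v,\omega\text{ bounded}.
\]
The limits in \eqref{eqn:asym} are uniform in $y/(d+\eta)\in[0,1]$. We write $I=[h_0,h]$ and note that $d\in I$.

\subsection{Reformulation}\label{s:reform}
The domain $D$ is simply connected, so $\psi$ is well defined. We normalize it to vanish on the bed, and denote its constant value on $\Su$ by $m$. Letting $x\to+\infty$ in $u_y=v_x-\omega$, in the sense of distributions, shows that $U$ is Lipschitz. This justifies the remark after \eqref{eqn:F}.

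The momentum equations are equivalent to
\begin{equation}\label{eqn:gradB}
\nabla B=(\omega v,-\omega u).
\end{equation}
Hence $B$ is constant on streamlines, on the bed and on $\Su$. Since $B\to gd+\frac12U^2$ as $x\to+\infty$, we obtain
\begin{equation}\label{eqn:bern}
u^2+v^2=U(d)^2-2g(y-d)\qquad\text{on }\Su.
\end{equation}
In particular there are no corners below the level $y=d$.

Each point of $D$ is joined to $\partial D$ by a vertical segment in $D$ of length at most $h$. A function with bounded gradient and bounded boundary values is therefore bounded. This applies to $\psi$ and $B$.

The solutions considered in \cite{KLW} have $\inf u>0$ and the regularity of Section~\ref{s:reg}. For them the pressure limit in \eqref{eqn:asym} follows from Bernoulli's law. All their streamlines extend to $x=+\infty$, so that $B\ge gd+\frac12\inf u^2$ and (H1) holds.

\subsection{Shear flows}\label{s:shear}
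In this subsection we assume (H2). As $\psi$ is bounded, we may take $\gamma$ to be affine outside a compact interval. Then $\gamma'$ is bounded, and $\gamma'\le\kappa^2$ for some $0<\kappa<\pi/h$. Let $\Psi(y;s)$ be the solution of
\[
\Psi_{yy}+\gamma(\Psi)=0,\qquad \Psi(0;s)=0,\qquad \Psi_y(0;s)=s.
\]
Both $\Psi_y$ and $\chi=\Psi_s$ solve the linear equation
\begin{equation}\label{eqn:jacobi}
\varphi_{yy}+\gamma'(\Psi)\varphi=0,
\end{equation}
and $\chi(0)=0$, $\chi_y(0)=1$. The Wronskian $\chi_y\sin\kappa y-\kappa\chi\cos\kappa y$ is nondecreasing on $[0,h]$ for as long as $\chi>0$. Consequently
\begin{equation}\label{eqn:sturm}
\chi\ge\frac{\sin\kappa y}{\kappa},\qquad \frac{\chi_y}{\chi}\ge\kappa\cot\kappa h\qquad\text{for }0<y\le h.
\end{equation}
Thus $s\mapsto\Psi(y;s)$ is a diffeomorphism of $\R$ for each $y\in(0,h]$. By Sturm's separation theorem, a nonzero solution of \eqref{eqn:jacobi} has at most one zero in $[0,h]$.

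For $a\in(0,h]$, define $s_a$ by $\Psi(a;s_a)=m$. The shear flow with depth $a$ and flux $m$ has velocity $U^a=\Psi_y(\,\cdot\,;s_a)$ on $[0,a]$. Let $F(a)$ be its Froude number, and let
\[
R(a)=\tfrac12U^a(a)^2+ga
\]
be its Bernoulli constant. Passing to the limit in $\Delta\psi+\gamma(\psi)=0$ shows that $\int_0^yU$ solves the same equation as $\Psi$. Hence $U=U^d$ and $F=F(d)$.

The next lemma is well known for unidirectional flows; see for example \cite{Lok2}. We need it in the presence of counter-currents.

\begin{lemma}\label{l:shear}
If $F\le1$, there is $d_c\in[0,d]$ such that $R'<0$ on $(0,d_c)$ and $R'>0$ on $(d_c,h]$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the primitive of $\gamma$ with $\Omega(0)=0$, so that $\Psi_y^2=s^2-2\Omega(\Psi)$. Then $R(a)=\frac12s_a^2-\Omega(m)+ga$. Since $ds_a/da=-U^a(a)/\chi(a;s_a)$, we find
\[
R'(a)=g-\frac{U^a(0)\,U^a(a)}{\chi(a;s_a)}.
\]
Suppose that $U^a$ vanishes somewhere on $[0,a]$, so that $F(a)=0$. Either it vanishes identically or it has a single zero, which is simple. In both cases $U^a(0)U^a(a)\le0$, and $R'(a)\ge g$. If $U^a$ does not vanish, reduction of order gives
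\[
\chi(a;s_a)=U^a(0)\,U^a(a)\int_0^a\frac{dy}{U^a(y)^2},
\]
and so $R'(a)=g(1-F(a)^2)$. Therefore $R'(a)$ always has the sign of $1-F(a)$.

We claim that $F(a_1)\ge1$ implies $F(a)>F(a_1)$ for all $a<a_1$. Changing the sign of $\Psi$ if necessary, we may assume $U^{a_1}>0$, so that $m>0$ and $s_{a_1}^2>2\Omega$ on $[0,m]$. For $s\ge s_{a_1}$ the function $\Psi(\,\cdot\,;s)$ increases until it reaches $m$. It does so at a height $a$ for which
\[
a=\int_0^m\frac{dt}{(s^2-2\Omega(t))^{1/2}},\qquad
\frac1{F(a)^2}=g\int_0^m\frac{dt}{(s^2-2\Omega(t))^{3/2}}.
\]
Both integrals decrease continuously and strictly to $0$ as $s\to\infty$, which proves the claim.

As $F(d)\le1$, the claim shows that $F(a)<1$ for $a>d$. We take $d_c=\sup\{a:F(a)\ge1\}$, or $d_c=0$ if this set is empty.
\end{proof}

\subsection{Precise statement of the main results}\label{s:precise}

\begin{theorem}\label{t:main}
Let a half-solitary wave with the regularity of Section~\ref{s:reg} satisfy \textup{(H1)} or \textup{(H2)}. If $F\le1$, then the wave is trivial.
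\end{theorem}

\begin{corollary}\label{c:main}
A nontrivial half-solitary wave with constant vorticity satisfies
\[
U(0)\,U(d)>gd.
\]
\end{corollary}
\begin{proof}
Hypothesis (H2) holds, so $F>1$ and the affine function $U$ has no zeros on $[0,d]$. Evaluating \eqref{eqn:F} gives $F^2=U(0)U(d)/(gd)$.
\end{proof}

Let $j$ be the first positive zero of the Bessel function $J_1$, and write $t_-=\min(t,0)$.

\begin{theorem}\label{t:exist}
There are constants $0<F_1<F_2<1$ with the following property. For every sufficiently small $\delta>0$ there is a solitary wave with $d=1$, $U\equiv1$, $F\in[F_1,F_2]$ and
\[
\psi\in C^{2,1/2}(\overline D),\qquad \omega=j^2\delta^{-2}\psi_- .
\]
Its vorticity is supported in two half-discs of radius $3\delta$ centered on the bed. Its surface is a graph $y=1+\eta(x)$, where $\eta$ is even, decays exponentially and takes negative values.
\end{theorem}

\section{Proof of the nonexistence theorem}\label{s:proof}

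We call a bounded function $V\in C(\overline D)\cap C^1(D)$ a \emph{reference speed} if it has two properties. First,
\begin{equation}\label{eqn:V}
V_x=-\beta v,\qquad V_y=-\omega+\beta(u-V)\qquad\text{in }D
\end{equation}
for some function $\beta$ which is bounded from below. Second, $V=V_*(y)$ on $\Su$ for some $V_*\in C(I)$.

\begin{proposition}\label{p:flux}
For each reference speed $V$ there is a bounded function $\Phi\in C(\overline D)\cap C^1(\overline D\setminus\mathcal C)\cap C^2(D)$ which satisfies \eqref{eqn:square} and
\begin{equation}\label{eqn:Phi}
\Delta\Phi=-2\beta|\nabla\Phi|\ \text{ in }D,\qquad \Phi=0\ \text{ on }y=0,\qquad \Phi=G(y)\ \text{ on }\Su.
\end{equation}
The function $G\in C^1(I)$ is determined by
\begin{equation}\label{eqn:G}
G'(y)=V_*(y)^2-U(d)^2+2g(y-d),\qquad
G(d)=\lim_{x\to+\infty}\int_0^{d+\eta}\big((u-V)^2-v^2\big)\,dy.
\end{equation}
\end{proposition}
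\begin{proof}
Set $w=u-V$. Then \eqref{eqn:square} reads $\Phi_x=-2wv$, $\Phi_y=w^2-v^2$, and it implies $|\nabla\Phi|=w^2+v^2$. By incompressibility and \eqref{eqn:V},
\[
w_x+v_y=\beta v,\qquad w_y-v_x=-\beta w.
\]
It follows that
\begin{align*}
(w^2-v^2)_x+(2wv)_y&=2w(w_x+v_y)+2v(w_y-v_x)=0,\\
(w^2-v^2)_y-(2wv)_x&=2w(w_y-v_x)-2v(w_x+v_y)=-2\beta(w^2+v^2).
\end{align*}
The first identity shows that $\Phi$ exists, and the second is the equation in \eqref{eqn:Phi}. The gradient of $\Phi$ is bounded and continuous on $\overline D$, which gives the stated regularity.

On the bed $\Phi_x=0$, so we can normalize $\Phi$ to vanish there. Along $\Su$ we have $v\,dx=u\,dy$, and hence
\[
d\Phi=(w^2-v^2-2wu)\,dy=(V^2-u^2-v^2)\,dy.
\]
Together with \eqref{eqn:bern}, this gives the boundary condition on $\Su$ and the formula for $G'$. Integrating $\Phi_y$ upward from the bed gives the formula for $G(d)$. Finally, $\Phi$ is bounded because its gradient and boundary values are.
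\end{proof}

The following minimum principle does not assume that the boundary values of $\Phi$ are nonnegative.

\begin{proposition}\label{p:min}
Suppose that $G(d)\ge0$, and that $G'(y)>0$ at every $y\in I$ where $G(y)<0$. Then $\Phi\ge0$ in $\overline D$. Moreover, either the wave is trivial or $u\ne V$ at every point of the bed.
\end{proposition}
\begin{proof}
If $G(y_1)<0$, the hypothesis forces $G<0$ and $G'>0$ on all of $[h_0,y_1]$. In particular $y_1<d$.

Fix $M\ge0$ with $-2\beta\le M$, and set
\[
\rho=\sqrt{1+x^2}+C_0\big(1-e^{-(M+1)y}\big),\qquad C_0>e^{(M+1)h}.
\]
On $\overline D$ this function is positive, is increasing in $y$, has bounded gradient, and satisfies
\[
\Delta\rho+M|\nabla\rho|\le(M+1)\big(1-C_0e^{-(M+1)y}\big)<0.
\]
Assume that $\inf\Phi<-c<0$. For small $\varepsilon>0$, the function $\Phi+\varepsilon\rho$ attains its minimum over $\overline D$ at a point $z_\varepsilon=(x_\varepsilon,y_\varepsilon)$ where $\Phi\le-c$. This point is not on the bed. It is not in $D$ either, since there we would have $\nabla\Phi=-\varepsilon\nabla\rho$ and
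\[
0\le\Delta(\Phi+\varepsilon\rho)\le\varepsilon(M|\nabla\rho|+\Delta\rho)<0.
\]
So $z_\varepsilon\in\Su$ and $G(y_\varepsilon)\le-c$. By compactness, $G'(y_\varepsilon)\ge c'$ for some $c'>0$ independent of $\varepsilon$. Since $y_\varepsilon<d$, the point $z_\varepsilon$ is not a corner.

No point of $\Su$ lies directly below $z_\varepsilon$, because both $G$ and $\rho$ would be smaller there. Hence the open vertical segment from the bed to $z_\varepsilon$ lies in $D$, and $\Phi_y\le-\varepsilon\rho_y\le0$ at $z_\varepsilon$. By \eqref{eqn:square}, this means that
\[
|u-V|\le|v|\qquad\text{at }z_\varepsilon.
\]
Let $(t_1,t_2)$ be a unit tangent to $\Su$ at $z_\varepsilon$. The tangential derivative of $\Phi+\varepsilon\rho$ vanishes, so $G'(y_\varepsilon)t_2=O(\varepsilon)$, and thus $t_2=O(\varepsilon)$. The velocity is bounded and tangent to $\Su$, which yields $v=O(\varepsilon)$ and then $u-V=O(\varepsilon)$. But now
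\[
c'\le G'(y_\varepsilon)=V^2-u^2-v^2=O(\varepsilon),
\]
which is absurd. Therefore $\Phi\ge0$.

We may regard $\Delta\Phi\le M|\nabla\Phi|$ as a linear elliptic inequality with bounded coefficients. By the strong maximum principle and Hopf's lemma \cite[Section~3.2]{GT}, either $\Phi\equiv0$ or $\Phi_y=(u-V)^2>0$ on the bed. If $\Phi\equiv0$, then $v\equiv0$, and so $u\,dy=0$ along $\Su$. By \eqref{eqn:bern}, $u$ can vanish on $\Su$ at only one height. Hence $\Su$ is flat. Since $u_x=-v_y=0$, the wave is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} under \textup{(H1)}]
Let $\mu=2\inf_D(B-gd)>0$. Then $U^2\ge\mu$, and after reversing the velocity field we may assume $U>0$. For $\sigma>-\mu$, define
\[
V_\sigma=\sqrt{2(B-gd)+\sigma}.
\]
By \eqref{eqn:gradB} this is a reference speed, with $\beta=-\omega/V_\sigma$ and $V_*^2=U(d)^2+\sigma$. Formula \eqref{eqn:G} becomes
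\begin{equation}\label{eqn:Gsigma}
\begin{aligned}
G_\sigma(d+t)&=gt^2+\sigma t+\int_0^d\big(\sqrt{U^2+\sigma}-U\big)^2dy\\
&=g\Big(t+\frac{\sigma}{2g}\Big)^2+\frac{\sigma^2}{4g}\,\theta(\sigma),
\end{aligned}
\end{equation}
where
\[
\theta(\sigma)=4g\int_0^d\frac{dy}{\big(\sqrt{U^2+\sigma}+U\big)^2}-1.
\]
The function $\theta$ is continuous and strictly decreasing, with $\theta(0)=F^{-2}-1$. Note also that $G_\sigma(d)\ge0$ for every $\sigma$.

We claim that $G_\sigma\ge0$ on $I$ whenever $|\sigma|$ is small. This is immediate from \eqref{eqn:Gsigma} if $F<1$, and also if $F=1$ and $\sigma\le0$. For $F=1$ and $\sigma>0$, it follows from the first line of \eqref{eqn:Gsigma} once we know that $h_0=d$.

Suppose then that $F=1$ and $\sigma_*:=2g(d-h_0)>0$. For $\sigma>\sigma_*$ we have $G_\sigma'>0$ on $I$, so Proposition~\ref{p:min} gives $G_\sigma(h_0)\ge0$. Letting $\sigma\downarrow\sigma_*$ in \eqref{eqn:Gsigma}, we obtain $\theta(\sigma_*)\ge0$. This contradicts $\theta(\sigma_*)<\theta(0)=0$, and the claim is proved.

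If the wave were nontrivial, Proposition~\ref{p:min} would now provide $\sigma_0>0$ such that
\[
u(x,0)\ne\sqrt{U(0)^2+\sigma}\qquad\text{for all }x\in\R\text{ and }|\sigma|\le\sigma_0.
\]
This is impossible, because $u(x,0)\to U(0)>0$ as $x\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} under \textup{(H2)}]
Using the notation of Section~\ref{s:shear}, define $s=s(x,y)$ and $V=V(x,y)$ for $y>0$ by
\[
\psi(x,y)=\Psi(y;s),\qquad V(x,y)=\Psi_y(y;s).
\]
Differentiating the first equation gives $\chi s_x=-v$ and $\chi s_y=u-V$. Differentiating the second then gives \eqref{eqn:V} with $\beta=\chi_y/\chi$, which is bounded from below by \eqref{eqn:sturm}.

Next, $|\psi|\le Cy$, because $\psi$ is bounded and $|\psi|\le y\sup|u|$ for $y<h_0$. By \eqref{eqn:sturm},
\[
|s|\,\frac{\sin\kappa y}{\kappa}\le|\psi-\Psi(y;0)|\le C'y,
\]
so $s$ and $V$ are bounded. As $y\to0$ we have $\psi/y=s+O(y)$ and $V=s+O(y)$. Hence $V$ extends continuously to the bed, with
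\begin{equation}\label{eqn:bed}
V(x,0)=u(x,0)\qquad\text{for all }x.
\end{equation}
At a point of $\Su$ with height $a$ we have $V=U^a(a)$. Thus $V$ is a reference speed.

For fixed $y\in(0,d)$, we have $s\to s_d$ and $V\to U(y)$ as $x\to+\infty$. By dominated convergence, \eqref{eqn:G} reduces to
\[
G(d)=0,\qquad G'(a)=2\big(R(a)-R(d)\big).
\]
Lemma~\ref{l:shear} shows that $G\ge0$ on $[d,h]$. If $a<d$ and $G'(a)\le0$, then $R(a)\le R(d)$. The same lemma then gives $R\le R(d)$ throughout $[a,d]$, so that $G(a)\ge G(d)=0$. The hypotheses of Proposition~\ref{p:min} are therefore satisfied, and \eqref{eqn:bed} forces the wave to be trivial.
\end{proof}

\section{Proof of the existence theorem}\label{s:exist}

We first solve the problem up to two scalar errors, which represent the force on an eddy and the amplitude of the tail. We then remove both errors by adjusting $F$ and the distance between the eddies.

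\subsection{Two linear problems}
Let $(r,\vartheta)$ be polar coordinates in the half-plane $\{(X,Y):Y>0\}$. Let $\Gr_0$ be the Green operator of $-\Delta$ there, with Dirichlet conditions. The Chaplygin--Lamb dipole \cite{MvH} is
\[
\phi_0=\frac{2J_1(jr)}{jJ_0(j)}\sin\vartheta\quad(r\le1),\qquad
\phi_0=\Big(r-\frac1r\Big)\sin\vartheta\quad(r\ge1).
\]
It is negative exactly for $r<1$, and $\phi_0=Y+\Gr_0f_0$ with $f_0=j^2(\phi_0)_-$. The standard Bessel integrals and the relation $J_2(j)=-J_0(j)$ give
\begin{equation}\label{eqn:moments}
\int Yf_0=-\pi,\qquad j^2\int(\phi_0)_-^2=\pi.
\end{equation}
Set $A=\{r<2,\ Y>0\}$ and $f_1=\one_{r<1}\,\partial_X\phi_0$. Functions on $A$ are extended by zero. Note that $\Gr_0\colon L^4(A)\to C^1(\overline A)$ is bounded, that $\partial_X\phi_0=j^2\Gr_0f_1$, and that $\int f_0f_1=0$ by parity.

The linearization about this dipole is studied in depth in \cite{LSZ,NV}. We need only the following elementary fact.

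\begin{lemma}\label{l:inner}
The map
\[
(f,\alpha)\mapsto\Big(f-j^2\one_{r<1}\Gr_0f-\alpha f_1,\ \int ff_1\Big)
\]
is an automorphism of $L^4(A)\times\R$.
\end{lemma}
\begin{proof}
The map is a compact perturbation of the identity, so it suffices to prove injectivity. If $(f,\alpha)$ is in the kernel, then $f$ is supported in $r\le1$. Pairing the first component with $f_1$ and using the symmetry of $\Gr_0$ gives $\alpha=0$.

Then $\varphi=\Gr_0f$ is a decaying $C^1$ solution of $\Delta\varphi+j^2\one_{r<1}\varphi=0$. The coefficient of $\sin n\vartheta$ in $\varphi$ is a multiple of $J_n(jr)$ for $r<1$ and of $r^{-n}$ for $r>1$. It vanishes unless
\[
jJ_n'(j)+nJ_n(j)=jJ_{n-1}(j)=0.
\]
By the interlacing of Bessel zeros, this happens only for $n=2$. The solutions $f$ thus form a space of dimension at most one, and $f_1$ belongs to it. The condition $\int ff_1=0$ gives $f=0$.
\end{proof}

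Next let
\[
\lambda(\xi)=\xi\coth\xi=1+\sum_{n\ge1}\frac{2\xi^2}{\xi^2+n^2\pi^2}.
\]
This function is increasing and convex on $(0,\infty)$. The series shows that $\lambda(\xi)$ is real only if $\xi^2$ is real, and that $\lambda(\xi)<1$ if $-1\le\xi^2<0$. Therefore
\begin{equation}\label{eqn:roots}
|\operatorname{Im}\xi|\le1\ \text{ and }\ \lambda(\xi)\in[1,\infty)\quad\Longrightarrow\quad\xi\in\R.
\end{equation}
We take $d=1$ and $U\equiv1$, and parametrize gravity by $g=\lambda(k)$ with $k>0$. Then $F^2=k^{-1}\tanh k<1$.

Write $\hat w(\xi)=\int e^{-i\xi q}w(q)\,dq$, and let $\Lambda$ be the Fourier multiplier with symbol $\lambda$. Let $\HH^n$ be the space of real even functions $w$ with $w\cosh q\in H^n(\R)$.

\begin{lemma}\label{l:outer}
The map $(\zeta,\nu)\mapsto(\Lambda-g)\zeta-\nu e^{-q^2}$ is an isomorphism from $\HH^3\times\R$ onto $\HH^2$. In the preimage of $w$, the number $\nu$ is a negative multiple of $\hat w(k)$.
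\end{lemma}
\begin{proof}
By the Paley--Wiener theorem, $w\cosh q\in H^n$ if and only if $\hat w$ is holomorphic for $|\operatorname{Im}\xi|<1$, with $(1+|\xi|)^n\hat w$ uniformly bounded in $L^2$ on horizontal lines. In the closure of this strip, $|\lambda-g|$ is comparable to $|\xi|$ at infinity. By \eqref{eqn:roots}, its only zeros there are the simple zeros $\pm k$. We can therefore divide the even function $\hat w+\nu\sqrt\pi e^{-\xi^2/4}$ by $\lambda-g$ precisely when it vanishes at $k$.
\end{proof}

\subsection{Reduction to two parameters}
We work in conformal variables $(q,p)$ in the strip $\Sigma=\R\times(0,1)$. Let $\Gr$ be its Dirichlet Green operator, whose kernel is
\[
\Gr(q,p;q',p')=\frac1{4\pi}\log\frac{\cosh\pi(q-q')-\cos\pi(p+p')}{\cosh\pi(q-q')-\cos\pi(p-p')}.
\]
The derivative of the kernel in $p'$ at $p'=0$ is $\pi^{-1}\Pi(q-q',p)$, where
\[
\Pi(q,p)=\frac\pi2\,\frac{\sin\pi p}{\cosh\pi q-\cos\pi p},\qquad
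\hat\Pi(\xi,p)=\pi\,\frac{\sinh\xi(1-p)}{\sinh\xi}.
\]
Let $E\zeta$ be the bounded harmonic function equal to $0$ on $p=0$ and to $\zeta$ on $p=1$. Then $(E\zeta)_p=\Lambda\zeta$ on $p=1$.

Given $\ell>0$, a small $\delta>0$, $\zeta\in\HH^3$ and $f\in L^4(A)$, we set
\[
y=p+\delta^2E\zeta,\qquad \psi=p+\Gr\varpi .
\]
Here $\varpi$ is even in $q$, and equals $\delta^{-1}f\big((q-\ell)/\delta,\,p/\delta\big)$ for $q>0$. We want to solve
\begin{equation}\label{eqn:conf}
-\Delta\psi=j^2\delta^{-2}|\nabla y|^2\psi_-\ \text{ in }\Sigma,\qquad
\psi_p^2=\big(1-2g(y-1)\big)|\nabla y|^2\ \text{ on }p=1.
\end{equation}

Define $\phi$ on $A$ and $b$ on $\R$ by
\[
\psi(\ell+\delta X,\delta Y)=\delta\phi(X,Y),\qquad \psi_p(q,1)=1+\delta^2b(q).
\]
Separating the singular part of the Green kernel, we find
\[
\phi=Y+\Gr_0f+\delta\,W(\ell+\delta X,\delta Y),\qquad
W(q,p)=\int_A\delta^{-1}\mathcal K(q,p;\ell+\delta X',\delta Y')f(X',Y')\,dX'dY',
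\]
where $\mathcal K=\Gr-\Gr_0+\Gr(q,p;-q',p')$.

The kernel $\mathcal K$ is smooth when both of its arguments are near $(\ell,0)$, and it vanishes if $p=0$ or $p'=0$. Hence $f\mapsto W$ is a bounded linear map into $C^3$ of a fixed neighborhood of $(\ell,0)$. It depends continuously on $(\delta,\ell)$ in operator norm, up to and including $\delta=0$. The same is true of $f\mapsto b\in\HH^2$, since the relevant kernel and its derivatives decay like $e^{-\pi|q|}$. For $\delta=0$ and $f=f_0$, the first identity in \eqref{eqn:moments} gives
\begin{equation}\label{eqn:W0}
W_0=\frac{p}{(q-\ell)^2+p^2}-\Pi(q-\ell,p)-\Pi(q+\ell,p),\qquad
\hat b_0(\xi)=\frac{2\pi\xi\cos\ell\xi}{\sinh\xi}.
\end{equation}

Put $\mathcal J(X,Y)=|\nabla y|^2(\ell+\delta X,\delta Y)$. The boundary condition in \eqref{eqn:conf} is
\[
(1+\delta^2b)^2=(1-2g\delta^2\zeta)\big((1+\delta^2\Lambda\zeta)^2+\delta^4\zeta_q^2\big).
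\]
Dividing by $2\delta^2$ turns it into $(\Lambda-g)\zeta-b=\delta^2N$. Here $N$ is a polynomial in $\zeta,\zeta_q^2,\Lambda\zeta,b$ without constant term, whose coefficients are polynomials in $\delta$ and $g$. In particular $N\in\HH^2$. We introduce two further unknowns $\alpha,\nu\in\R$ and consider the system
\begin{equation}\label{eqn:system}
f-j^2\mathcal J\phi_-=\alpha f_1\ \text{ on }A,\qquad \int ff_1=0,\qquad
(\Lambda-g)\zeta-b-\delta^2N=\nu e^{-q^2}.
\end{equation}
For $\delta=0$ it has the solution $(f,\alpha,\zeta,\nu)=(f_0,0,\zeta_0,\nu_0)$, where $(\zeta_0,\nu_0)$ is the preimage of $b_0$ in Lemma~\ref{l:outer}. By \eqref{eqn:W0}, $\nu_0$ is a negative multiple of $\cos k\ell$. Define the continuous function
\[
T(k,\ell)=\partial_q\partial_p(W_0-E\zeta_0)(\ell,0).
\]

\begin{proposition}\label{p:reduce}
Let $(k,\ell)$ range over a compact subset of $(0,\infty)^2$. For small $\delta>0$, the system \eqref{eqn:system} has a solution which is continuous in $(k,\ell)$. As $\delta\to0$, uniformly in $(k,\ell)$,
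\[
(f,\alpha,\zeta,\nu)\to(f_0,0,\zeta_0,\nu_0),\qquad
\delta^{-3}\alpha\to-\pi\,T(k,\ell)\big/\|f_1\|_{L^2}^2 .
\]
\end{proposition}
\begin{proof}
The formal linearization of \eqref{eqn:system} at the solution for $\delta=0$ is block triangular. Its diagonal blocks are the maps in Lemmas~\ref{l:inner} and \ref{l:outer}. It is therefore invertible, and its inverse is continuous in $(k,\ell)$.

The only term in \eqref{eqn:system} which is not smooth in the unknowns is $\phi_-$. If $\phi$ and $\tilde\phi$ are within $\varepsilon$ of $\phi_0$ in the supremum norm, then
\[
\big\|\phi_--\tilde\phi_--\one_{r<1}(\phi-\tilde\phi)\big\|_{L^4(A)}
\le\big|A\cap\{|\phi_0|\le\varepsilon\}\big|^{1/4}\,\|\phi-\tilde\phi\|_\infty,
\]
and the measure on the right tends to $0$ with $\varepsilon$. So, after the linearization is subtracted, the remainder has an arbitrarily small Lipschitz constant on a small ball about $(f_0,0,\zeta_0,\nu_0)$, provided $\delta$ is small. Its value at the center tends to $0$ with $\delta$. The contraction mapping principle with parameters now gives the solution, its continuity and the first limit.

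In particular $\phi\to\phi_0$ in $C^1(\overline A)$. Both functions vanish on $Y=0$, and $\phi_0=3Y/4$ on $r=2$. Hence for small $\delta$,
\begin{equation}\label{eqn:arc}
\phi\ge0\qquad\text{on }r=2.
\end{equation}
Multiply the first equation in \eqref{eqn:system} by $\phi_X$ and integrate over $A$. The kernel of $\partial_X\Gr_0$ is antisymmetric, so $\int f\,\partial_X\Gr_0f=0$. Integrating by parts, with no boundary terms because of \eqref{eqn:arc}, we obtain
\[
\alpha\int f_1\phi_X=\delta^2\int f\,W_q(\ell+\delta X,\delta Y)+\frac{j^2}2\int\mathcal J_X\,\phi_-^2 .
\]
Since $W$ vanishes on $p=0$, and $|\nabla y|^2=1+2\delta^2(E\zeta)_p+\delta^4|\nabla E\zeta|^2$, we have
\[
W_q(\ell+\delta X,\delta Y)=\delta\,Y\,W_{qp}(\ell,0)+O(\delta^2),\qquad
\mathcal J_X=2\delta^3(E\zeta)_{qp}(\ell,0)+O(\delta^4).
\]
The second limit now follows from \eqref{eqn:moments} and $\int f_1\phi_X\to\|f_1\|_{L^2}^2$.
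\end{proof}

\subsection{Choice of the parameters}
The limit $\nu_0$ changes sign across the curve $k\ell=\pi/2$. We show that $T$ changes sign along it.

\begin{lemma}\label{l:sign}
The number $T(k,\pi/2k)$ is negative for small $k$ and positive for large $k$.
\end{lemma}
\begin{proof}
Let $\ell=\pi/2k$, so that $\nu_0=0$ and $\hat\zeta_0=\hat b_0/(\lambda-g)$. The first two terms of $W_0$ add up to a smooth function which is even about $q=\ell$, so they do not contribute to $T$. The Fourier transform of $(E\zeta_0)_p(\,\cdot\,,0)$ is $\xi\hat\zeta_0/\sinh\xi$. We find
\begin{equation}\label{eqn:T}
T=\frac{\pi^3\cosh\pi\ell}{4\sinh^3\pi\ell}+\int_0^\infty Q(\xi)\sin(2\ell\xi)\,d\xi,\qquad
Q(\xi)=\frac{\xi^3}{\big(\lambda(\xi)-\lambda(k)\big)\sinh^2\xi}.
\end{equation}

As $k\to\infty$, the first term tends to $+\infty$. For $\xi\ge0$ we have $|\sin2\ell\xi|\le\pi|\xi-k|/k$. By convexity, $|\lambda(\xi)-\lambda(k)|\ge|\xi-k|\,(\lambda(k)-1)/k$. The integral is therefore $O(1/k)$, and $T\to+\infty$.

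As $k\to0$, the first term tends to $0$. The function $Q$ is odd. By \eqref{eqn:roots}, its only poles in $|\operatorname{Im}\xi|\le1$ are $\pm k$, and both have residue
\[
\varrho(k)=\frac{k^3}{\lambda'(k)\sinh^2k}\to\frac32 .
\]
Again by \eqref{eqn:roots}, $Q$ is bounded in $L^1(\R+i)$, uniformly for $0<k\le1$. Shifting the contour to $\R+i$ gives
\[
\int_0^\infty Q\sin(2\ell\xi)\,d\xi=\frac1{2i}\,\mathrm{p.v.}\!\int_\R Q\,e^{2i\ell\xi}\,d\xi
=\pi\varrho(k)\cos2k\ell+O(e^{-2\ell}).
\]
Since $\cos 2k\ell=-1$, we conclude that $T\to-3\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
By Lemma~\ref{l:sign} and continuity, there are $0<k_1<k_2$ and $0<\varepsilon<1$ such that
\[
T(k_1,\tau/k_1)<0<T(k_2,\tau/k_2)\qquad\text{for }|\tau-\pi/2|\le\varepsilon.
\]
Apply Proposition~\ref{p:reduce} with $\ell=\tau/k$, where $(k,\tau)$ ranges over the rectangle $[k_1,k_2]\times[\pi/2-\varepsilon,\pi/2+\varepsilon]$. For small $\delta$, the function $\alpha$ has opposite signs on the sides $k=k_1$ and $k=k_2$. The function $\nu$ has opposite signs on the other two sides. By the Poincar\'e--Miranda theorem, $\alpha=\nu=0$ at some point of the rectangle.

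At this point, the boundary condition in \eqref{eqn:conf} holds. The interior equation holds in the two half-discs of radius $2\delta$ about $(\pm\ell,0)$. In the rest of $\Sigma$ the function $\psi$ is bounded and harmonic, with nonnegative boundary values by \eqref{eqn:arc}. Hence $\psi\ge0$ there, and \eqref{eqn:conf} is satisfied everywhere. Since $\zeta\in H^3\subset C^{2,1/2}$ and $\psi_-$ is Lipschitz, Schauder estimates give $y,\psi\in C^{2,1/2}(\overline\Sigma)$. The gradients of $y-p$ and $\psi-p$ decay exponentially as $|q|\to\infty$.

Let $x$ be the function, odd in $q$, for which $x+iy$ is holomorphic in $q+ip$. The derivative of $x+iy$ is uniformly $1+O(\delta^2)$. It therefore maps $\Sigma$ conformally onto the region $D$ between the bed and an even graph $y=1+\eta(x)$, where $\eta(x(q,1))=\delta^2\zeta(q)$. The two half-discs are mapped into half-discs of radius $3\delta$.

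In the variables $(x,y)$ we have $-\Delta\psi=j^2\delta^{-2}\psi_-$ in $D$. Moreover $\psi=0$ on the bed, while $\psi=1$ and $|\nabla\psi|^2=1-2g\eta$ on the surface. Consequently
\[
(u,v)=(\psi_y,-\psi_x),\qquad
P=\tfrac12+g(1-y)-\tfrac12|\nabla\psi|^2-\tfrac12j^2\delta^{-2}\psi_-^2
\]
solve \eqref{eqn:euler}, and \eqref{eqn:asym} holds at both ends with $d=1$ and $U\equiv1$. The Froude number $F=\lambda(k)^{-1/2}$ lies between $F_1=\lambda(k_2)^{-1/2}$ and $F_2=\lambda(k_1)^{-1/2}<1$.

Finally, integrating the last equation of \eqref{eqn:system} over $\R$ gives
\[
(1-g)\int\zeta\,dq=\hat b_0(0)+o(1)=2\pi+o(1).
\]
Since $g>1$, the profile $\eta$ takes negative values when $\delta$ is small.
\end{proof}

\end{document}
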